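\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}

\begin{document}
\title{Uniquely Sorted Permutations, Bessel Functions, and Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{k+1}(\ell)$ be the number of permutations of length $2k+1$ that begin with $\ell$ and have a single preimage under West's stack-sorting map. We prove the conjecture of Defant, Engen, and Miller that these numbers are log-concave in $\ell$. They even remain log-concave after division by $(\ell-1)(2k+1-\ell)$, and no higher power of this factor works for all $k$. The proof starts from a generating function that counts valid hook configurations by the heights of their sky-colored points. We also prove log-concavity for all of the more general sequences that Singhal showed to be unimodal. Finally, we find the limiting distribution of the first entry and show that the associated multivariate polynomials are Lorentzian in all sufficiently large degrees.
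\end{abstract}

\maketitle

\section{Introduction}

Let $C_k=\frac1{k+1}\binom{2k}{k}$ be the $k^{\text{th}}$ Catalan number, and let $J_1$ be the Bessel function of order $1$. \emph{Lassalle's sequence} $(A_k)_{k\geq1}$, which first appeared in \cite{Lassalle}, can be defined from the series
\begin{equation}\label{EqM}
M(x)=\sum_{k\geq0}(-1)^kC_k\frac{x^{2k}}{(2k)!}=\frac{J_1(2x)}{x}
\end{equation}
by writing $-\log M(x)=\sum_{k\geq1}A_kx^{2k}/(2k)!$. It begins
\[1,\ 1,\ 5,\ 56,\ 1092,\ 32670,\ \ldots.\]
Amdeberhan, Moll, and Vignat \cite{AMV} studied these numbers through the zeros of $J_1$. Josuat-Verg\`es \cite{Josuat} showed that they count matchings equipped with certain acyclic orientations.

The same numbers arise in the study of West's \emph{stack-sorting map} $s$ \cite{West}. This map fixes the empty word and satisfies $s(LnR)=s(L)s(R)n$ whenever $n$ is the largest entry of the permutation $LnR$. A permutation $\pi$ is \emph{uniquely sorted} if $|s^{-1}(\pi)|=1$. Defant, Engen, and Miller \cite{DEM} constructed a bijection from valid hook configurations to oriented set partitions, and they deduced that the symmetric group $S_{2k+1}$ contains exactly $A_{k+1}$ uniquely sorted permutations. Let $A_{k+1}(\ell)$ be the number of these permutations that begin with $\ell$. For $k=2,3,4$, the sequences $(A_{k+1}(\ell))_{\ell=1}^{2k+1}$ are
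\[0,1,3,1,0;\qquad 0,5,13,20,13,5,0;\qquad 0,56,136,221,266,221,136,56,0.\]

A sequence $u_0,\ldots,u_N$ is \emph{log-concave} if $u_i^2\geq u_{i-1}u_{i+1}$ for $0<i<N$. Defant, Engen, and Miller proved that the sequences $(A_{k+1}(\ell))_{\ell=1}^{2k+1}$ are symmetric and conjectured that they are log-concave. The closest earlier result is due to Singhal \cite{Singhal}. He placed these sequences in a larger family, in which a distinguished block of the partition may have any size, and proved that every sequence in that family is symmetric and unimodal. He also checked the conjecture by computer for $k\leq53$. A different log-concavity problem about $s$, concerning descents of the preimages of a fixed permutation, was recently solved by Defant \cite{DefantLog}.

Our first purpose is to prove the conjecture. In fact, Theorem~\ref{ThmMain} shows that
\begin{equation}\label{EqMain}
A_{k+1}(\ell-1)A_{k+1}(\ell+1)\leq\left(1-\frac1{(\ell-1)^2}\right)\left(1-\frac1{(2k+1-\ell)^2}\right)A_{k+1}(\ell)^2
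\end{equation}
whenever $2\leq\ell\leq2k$. This inequality is asymptotically sharp for every fixed $\ell\geq 3$.

In Section~\ref{SecHeaps}, we refine the enumeration that comes from the bijection in \cite{DEM} by prescribing the entire distinguished block. For uniquely sorted permutations, the resulting generating function is $M(x)M(y)/M(x+y)$. In Section~\ref{SecBessel}, we expand this quotient in powers of $xy$ and $x+y$ and show that the coefficients are nonnegative and do not grow quickly. In Section~\ref{SecMain}, we show that such an expansion reduces all of the log-concavity inequalities to the first one, and we deduce \eqref{EqMain}.

Our second purpose is to go beyond the setting of the conjecture. In Section~\ref{SecRoots}, we strengthen Singhal's theorem from unimodality to log-concavity for his whole family (Theorem~\ref{ThmRoots}). In Section~\ref{SecAsymp}, we determine the limiting distribution of the first entry of a uniquely sorted permutation. We then prove that the multivariate generating polynomials of Singhal's numbers are Lorentzian once their degree exceeds an absolute constant (Theorem~\ref{ThmLor}). Whether this last property holds in every degree is left open in Section~\ref{SecFuture}.

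\section{Set Partitions and Heaps}\label{SecHeaps}

Let $\rho$ be a partition of a finite set of integers. Two blocks of $\rho$ \emph{cross} if there are integers $p<q<p'<q'$ with $p,p'$ in one block and $q,q'$ in the other. The \emph{crossing graph} $G(\rho)$ has the blocks as its vertices and the crossing pairs as its edges. We call $\rho$ \emph{noncrossing} if $G(\rho)$ has no edges. Following \cite{DEM}, we write $\widetilde{\mathcal P}^c(n)$ for the set of pairs $(\rho,\alpha)$ in which $\rho$ is a partition of $[n]=\{1,\ldots,n\}$ and $\alpha$ is an acyclic orientation of $G(\rho)$ having the block of $n$ as its unique source. We call this block the \emph{root}.

We need only the last sentence of the next theorem, so we refer to \cite{DEM} for the definitions of valid hook configurations and their colorings.

\begin{theorem}[{\cite[Section 5]{DEM}}]\label{ThmDEM}
There is a bijection from the set of valid hook configurations of permutations in $S_{n-1}$ to $\widetilde{\mathcal P}^c(n)$. Under this bijection, the root consists of $n$ and the heights of the sky-colored points, and a hook that colors $q$ points yields a block of size $q+1$. In particular, $A_{k+1}(\ell)$ is the number of pairs in $\widetilde{\mathcal P}^c(2k+2)$ whose root is $\{\ell,2k+2\}$ and whose blocks all have size $2$.
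\end{theorem}

Given a tuple $\bg=(g_1,\ldots,g_m)$ of nonnegative integers, put $|\bg|=\sum_ig_i$, $\bg!=\prod_ig_i!$, and $\bx^\bg=\prod_ix_i^{g_i}$. Let $\be_i$ be the $i^{\text{th}}$ standard basis vector. With $n=|\bg|+m$, define
\[B(\bg)=\{g_1+1,\ g_1+g_2+2,\ \ldots,\ n\}.\]
The elements of $B(\bg)$ cut $[n]\setminus B(\bg)$ into intervals of sizes $g_1,\ldots,g_m$, which we call the \emph{gaps}. Every possible root has the form $B(\bg)$.

\begin{definition}
Let $\omega_1,\omega_2,\ldots$ be indeterminates. Give each pair $(\rho,\alpha)\in\widetilde{\mathcal P}^c(n)$ the weight $\prod_B\omega_{|B|}$, where $B$ ranges over the blocks other than the root. Let $a_\omega(\bg)$ be the total weight of the pairs with root $B(\bg)$. Let $a(\bg)$ be the number of these pairs in which all blocks other than the root have size $2$.
\end{definition}

Up to a rotation of the ground set, the numbers $a(\bg)$ are those that Singhal \cite{Singhal} denotes by $A_{k+1}(S)$. Theorem~\ref{ThmDEM} says that
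\begin{equation}\label{EqAa}
A_{k+1}(\ell)=a(\ell-1,\,2k+1-\ell).
\end{equation}

A \emph{heap} on a subset $X$ of $[n]\setminus B(\bg)$ is a partition of $X$ together with an acyclic orientation of its crossing graph. A source of a heap is \emph{bad} if it is contained in a single gap, and a heap is \emph{good} if it has no bad source. A block disjoint from $B(\bg)$ crosses $B(\bg)$ exactly when it meets more than one gap. Deleting the root is therefore a bijection from the pairs with root $B(\bg)$ to the good heaps on $[n]\setminus B(\bg)$.

The following proof adapts the inversion argument for heaps due to Cartier and Foata \cite{CF} and Viennot \cite{Viennot}. Heaps were applied to crossing graphs by Josuat-Verg\`es \cite{Josuat}; see also \cite{AHLV}. Defant \cite{Troupes} treated the weighted enumeration of valid hook configurations when the root is not prescribed.

\begin{theorem}\label{ThmGF}
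Let $M_\omega(x)=\sum_{n\geq0}\frac{x^n}{n!}\sum_\eta\prod_{B\in\eta}(-\omega_{|B|})$, where $\eta$ ranges over the noncrossing partitions of $[n]$. For every $m\geq1$, we have
\[\sum_{\bg\in\mathbb Z_{\geq0}^m}a_\omega(\bg)\frac{\bx^\bg}{\bg!}=\frac{M_\omega(x_1)\cdots M_\omega(x_m)}{M_\omega(x_1+\cdots+x_m)}.\]
\end{theorem}

\begin{proof}
Multiply the left side by $M_\omega(x_1+\cdots+x_m)$, and let $X=[n]\setminus B(\bg)$. The coefficient of $\bx^\bg/\bg!$ in the product is a weighted sum over all choices of a subset $Y\subseteq X$, a noncrossing partition $\eta$ of $Y$, and a good heap on $X\setminus Y$. Each term has the sign $(-1)^{\#\eta}$. Insert the blocks of $\eta$ into the heap as sinks. This produces a heap on $X$ with a marked set $\eta$ of sinks. Deleting sinks does not affect which of the remaining blocks are sources. Hence, for a given heap on $X$, the marked sets that occur are exactly those with
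\[\{\text{bad sources}\}\subseteq\eta\subseteq\{\text{sinks}\}.\]
Their signs sum to $0$ unless the two outer sets are equal. An acyclic orientation of a graph with at least one edge has a sink that is not a source. The two sets are therefore equal if and only if the partition is noncrossing and each block lies in a gap. Such a partition is a free choice of a noncrossing partition of each gap, so the surviving terms sum to the coefficient of $\bx^\bg/\bg!$ in $M_\omega(x_1)\cdots M_\omega(x_m)$.
\end{proof}

There are $C_k$ noncrossing matchings of $[2k]$. Setting $\omega_2=1$ and $\omega_i=0$ for $i\neq2$, we obtain
\begin{equation}\label{EqF}
F(x_1,\ldots,x_m):=\sum_\bg a(\bg)\frac{\bx^\bg}{\bg!}=\frac{M(x_1)\cdots M(x_m)}{M(x_1+\cdots+x_m)}.
\end{equation}
In particular, $a(\bg)$ is invariant under permutations of the entries of $\bg$, as Singhal proved by other means.

\section{A Bessel Function Expansion}\label{SecBessel}

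For real power series $P$ and $Q$, we write $P\preceq Q$ if all coefficients of $Q-P$ are nonnegative. For $r\geq0$, let
\[f_r(w)=\sum_{k\geq0}\frac{(-w)^k}{k!\,(k+r+1)!}.\]
Comparing coefficients shows that $M(x)=f_0(x^2)$, that $f_r'=-f_{r+1}$, and that
\begin{equation}\label{EqBasic}
f_{r-1}=(r+1)f_r-wf_{r+1}\quad(r\geq1),\qquad xM''+3M'+4xM=0.
\end{equation}
We use two classical facts about $J_1$. The first is the factorization
\begin{equation}\label{EqProd}
f_0(w)=\prod_{j\geq1}\left(1-\frac w{\lambda_j^2}\right),
\end{equation}
where $2\lambda_1<2\lambda_2<\cdots$ are the positive zeros of $J_1$ \cite[\S15.41]{Watson}. The second is Gegenbauer's product formula \cite[\S11.41]{Watson}, which in our notation reads
\begin{equation}\label{EqGeg}
M(x)M(y)=\frac2\pi\int_0^\pi f_0(x^2+y^2-2xy\cos\phi)\sin^2\phi\,d\phi.
\end{equation}

By \eqref{EqProd}, we have
\[T(x):=-\frac{M'(x)}{M(x)}=\sum_{k\geq1}\tau_kx^{2k-1},\qquad\text{where}\quad\tau_k=\frac{A_k}{(2k-1)!}=2\sum_{j\geq1}\lambda_j^{-2k}.\]
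Thus $\tau_1=1$, $\tau_2=\frac16$, and $\tau_3=\frac1{24}$. The Cauchy--Schwarz inequality shows that the ratios $\tau_{k+1}/\tau_k$ are nondecreasing. Consequently,
\begin{equation}\label{EqTau}
\tau_k\leq4\tau_{k+1}\quad(k\geq2)\qquad\text{and}\qquad\tau_l\tau_{k+1-l}\leq\tau_k\quad(1\leq l\leq k).
\end{equation}

Now define
\[E_r(w)=\sum_{k\geq r}\epsilon_r(k)w^k=\frac{w^rf_r(w)}{r!\,f_0(w)},\]
and put $\epsilon_r(k)=0$ for $k<r$. Taylor's theorem and \eqref{EqProd} give
\[\sum_{r\geq0}E_r(w)u^r=\frac{f_0(w-uw)}{f_0(w)}=\prod_{j\geq1}\left(1+\frac{uw}{\lambda_j^2-w}\right),\]
so every $\epsilon_r(k)$ is nonnegative. The first identity in \eqref{EqBasic} becomes
\begin{equation}\label{EqRec}
E_r-E_{r+1}=\frac{wE_{r-1}}{r(r+1)}\qquad(r\geq1).
\end{equation}
Since $2E_1(x^2)=xT(x)$, the first three of these series are
\begin{equation}\label{EqFirst}
E_0=1,\qquad E_1=\frac12\sum_{k\geq1}\tau_kw^k,\qquad E_2=E_1-\frac w2=\frac12\sum_{k\geq2}\tau_kw^k.
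\end{equation}

\begin{proposition}\label{PropGamma}
If $z=x+y$, then
\[F(x,y)=\sum_{r\geq0}C_{r+1}E_r(z^2)\left(\frac{xy}{z^2}\right)^r.\]
\end{proposition}

\begin{proof}
The argument of $f_0$ in \eqref{EqGeg} is $z^2-xy(2+2\cos\phi)$. Expand the entire function $f_0$ about $z^2$, and use the beta integral $\frac2\pi\int_0^\pi(2+2\cos\phi)^r\sin^2\phi\,d\phi=C_{r+1}$. This yields
\[M(x)M(y)=\sum_{r\geq0}C_{r+1}\frac{(xy)^r}{r!}f_r(z^2).\]
Now divide by $M(z)=f_0(z^2)$.
\end{proof}

\begin{lemma}\label{LemDecay}
For $r\geq2$, we have $rE_{r+1}\preceq E_r$. Hence, $C_{r+2}E_{r+1}\preceq2C_{r+1}E_r$.
\end{lemma}

\begin{proof}
We first show that $D_r=(4-w)E_r$ has nonnegative coefficients for all $r\geq2$. For $r=2$, this follows from \eqref{EqTau} and \eqref{EqFirst}. For $r\geq3$, telescoping \eqref{EqRec} gives
\[D_r=\sum_{p\geq r}\frac{wD_{p-1}}{p(p+1)}.\]
The coefficient of $w^k$ in $D_r$ is thus a nonnegative combination of the coefficients of $w^{k-1}$ in $D_2,D_3,\ldots$, and the claim follows by induction on $k$.

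Now fix $k$. We prove that $r\epsilon_{r+1}(k)\leq\epsilon_r(k)$ for $r\geq2$ by downward induction on $r$. The left side is $0$ when $r\geq k$. If the inequality holds for $r+1$, then \eqref{EqRec} and the preceding paragraph give
\[\frac r{r+1}\epsilon_{r+1}(k)\leq\epsilon_{r+1}(k)-\epsilon_{r+2}(k)=\frac{\epsilon_r(k-1)}{(r+1)(r+2)}\leq\frac{4\epsilon_r(k)}{(r+1)(r+2)}\leq\frac{\epsilon_r(k)}{r+1}.\]
This completes the induction. The second assertion follows because $C_{r+2}\leq4C_{r+1}$.
\end{proof}

\section{The Main Inequality}\label{SecMain}

Let $(i)_r=i(i-1)\cdots(i-r+1)$. Suppose that
\begin{equation}\label{EqGammaDef}
\sum_{i=0}^Nu_i\frac{x^iy^{N-i}}{i!\,(N-i)!}=\sum_{0\leq r\leq N/2}\gamma_r(xy)^r(x+y)^{N-2r},
\end{equation}
and put $\gamma_r=0$ for $r>N/2$. Equivalently,
\begin{equation}\label{EqU}
u_i=\sum_{0\leq r\leq N/2}\gamma_r\,(N-2r)!\,(i)_r(N-i)_r.
\end{equation}
For $0\leq i\leq(N-1)/2$, the product $(i)_r(N-i)_r$ does not decrease when $i$ is replaced by $i+1$. Indeed, it vanishes if $i<r$. Otherwise, each factor $(i-t)(N-i-t)$ with $0\leq t<r$ is positive and grows by $N-2i-1\geq0$. It follows that $u_0,\ldots,u_N$ is symmetric and unimodal whenever the numbers $\gamma_r$ are nonnegative.

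Br\"and\'en, Ferroni, and Jochemko \cite{BFJ} and Ferroni, Panova, and Venturello \cite{FPV} have transferred log-concavity properties from the numbers $\gamma_r$ to the polynomial \eqref{EqGammaDef}. The next lemma instead assumes only a bound on the growth of these numbers.

\begin{lemma}\label{LemCrit}
Suppose \eqref{EqGammaDef} holds with $N\geq2$ and all $\gamma_r\geq0$. Assume that $\gamma_{r+1}\leq2\gamma_r$ for all $r\geq2$. Then $u_0,\ldots,u_N$ is log-concave if and only if
\begin{equation}\label{EqCrit}
(N-1)\gamma_1^2\geq2N\gamma_0(\gamma_2-\gamma_1).
\end{equation}
\end{lemma}

\begin{proof}
For $0<i<N$, let $c_i=u_{i+1}-2u_i+u_{i-1}$ and $\Delta_i=u_i^2-u_{i-1}u_{i+1}$. The derivation $\partial_x-\partial_y$ annihilates $x+y$. Since $(y-x)^2=(x+y)^2-4xy$, we have
\[(\partial_x-\partial_y)^2(xy)^r=r(r-1)(xy)^{r-2}(x+y)^2-2r(2r-1)(xy)^{r-1}.\]
Applying $(\partial_x-\partial_y)^2$ to \eqref{EqGammaDef} and comparing coefficients, we find that
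\[c_i=\sum_{1\leq r\leq N/2}r\big[(r+1)\gamma_{r+1}-2(2r-1)\gamma_r\big](N-2r)!\,(i-1)_{r-1}(N-i-1)_{r-1}.\]
The term with $r=1$ does not depend on $i$. For $r\geq2$, the expression in brackets is nonpositive because $\gamma_{r+1}\leq2\gamma_r$ and $r+1\leq2r-1$. The monotonicity noted after \eqref{EqU}, applied with $N-2$ and with $N$, now shows that
\begin{equation}\label{EqMono}
c_{i-1}\geq c_i\quad\text{and}\quad u_i\geq u_{i-1}\geq0\qquad(2\leq i\leq N/2).
\end{equation}

Direct expansion gives
\[\Delta_i=(u_i-u_{i-1})^2-u_{i-1}c_i\qquad\text{and}\qquad\Delta_{i-1}=(u_i-u_{i-1})^2-u_ic_{i-1}.\]
Let $2\leq i\leq N/2$. If $c_i\leq0$, then $\Delta_i\geq0$. If $c_i>0$, then $\Delta_i-\Delta_{i-1}=u_ic_{i-1}-u_{i-1}c_i\geq0$ by \eqref{EqMono}. By induction and the symmetry $\Delta_i=\Delta_{N-i}$, the sequence is log-concave if and only if $\Delta_1\geq0$. Finally, $u_0=N!\,\gamma_0$, $u_1-u_0=(N-1)!\,\gamma_1$, and $c_1=2(N-2)!\,(\gamma_2-\gamma_1)$, so
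\[\Delta_1=(N-1)!\,(N-2)!\,\big[(N-1)\gamma_1^2-2N\gamma_0(\gamma_2-\gamma_1)\big].\qedhere\]
\end{proof}

Taking the terms of degree $2k\geq 2$ in Proposition~\ref{PropGamma}, we obtain the formula
\begin{equation}\label{EqExplicit}
a(i,2k-i)=\sum_{r=1}^kC_{r+1}\epsilon_r(k)\,(2k-2r)!\,(i)_r(2k-i)_r.
\end{equation}
Its first term is $\tau_k(2k-2)!\,i(2k-i)$. Hence, $a(i,2k-i)$ is positive for $0<i<2k$, and it vanishes for $i\in\{0,2k\}$.

\begin{example}
Let $k=3$. From \eqref{EqRec} and \eqref{EqFirst}, we get $\epsilon_1(3)=\epsilon_2(3)=\frac1{48}$ and $\epsilon_3(3)=\frac1{144}$. For $i+j=6$, formula \eqref{EqExplicit} becomes
\[a(i,j)=ij+\tfrac5{24}(i)_2(j)_2+\tfrac7{72}(i)_3(j)_3.\]
This gives the values $0,5,13,20,13,5,0$, whose sum is $A_4=56$. The polynomial $5+13q+20q^2+13q^3+5q^4$ has no real roots, so log-concavity here cannot be deduced from real-rootedness.
\end{example}

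\begin{theorem}\label{ThmMain}
For every $k\geq1$, the sequence
\[\left(\frac{A_{k+1}(\ell)}{(\ell-1)(2k+1-\ell)}\right)_{\ell=2}^{2k}\]
is log-concave. Consequently, \eqref{EqMain} holds, and $A_{k+1}(\ell)^2>A_{k+1}(\ell-1)A_{k+1}(\ell+1)$ for $2\leq\ell\leq2k$. For each fixed $\ell\geq3$, the ratio of the two sides of \eqref{EqMain} tends to $1$ as $k\to\infty$.
\end{theorem}

\begin{proof}
The sequence has only one term when $k=1$, so assume $k\geq2$. Let $N=2k-2$, and denote the terms of the sequence by $u_0,\ldots,u_N$. By \eqref{EqAa} and \eqref{EqExplicit}, they satisfy \eqref{EqU} with $\gamma_r=C_{r+2}\epsilon_{r+1}(k)$. Lemma~\ref{LemDecay} shows that $\gamma_{r+1}\leq2\gamma_r$ for $r\geq1$. Together with \eqref{EqFirst}, it also gives
\[\gamma_0=\tau_k,\qquad\gamma_1=\tfrac52\tau_k,\qquad\gamma_2=14\epsilon_3(k)\leq7\epsilon_2(k)=\tfrac72\tau_k.\]
Therefore,
\[2N\gamma_0(\gamma_2-\gamma_1)\leq2N\tau_k^2\leq\tfrac{25}4(N-1)\tau_k^2=(N-1)\gamma_1^2,\]
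and Lemma~\ref{LemCrit} proves the first assertion. Clearing denominators yields \eqref{EqMain} for $3\leq\ell\leq2k-1$. Both sides of \eqref{EqMain} vanish when $k\geq 1$ and $\ell\in\{2,2k\}$. The strict inequalities follow because $A_{k+1}(\ell)>0$ for $2\leq\ell\leq2k$.

Now fix $i\geq1$. Only the terms with $r\leq i$ contribute to \eqref{EqExplicit}. Since $\epsilon_r(k)\leq\epsilon_1(k)$ by \eqref{EqRec}, the ratio of the $r^{\text{th}}$ term to the first term is $O(k^{1-r})$. Thus,
\[a(i,2k-i)=\tau_k\,(2k-2)!\,i(2k-i)\big(1+O(1/k)\big),\]
which proves the last assertion.
\end{proof}

Theorem~\ref{ThmMain} settles the conjecture from \cite{DEM}, the case $k=0$ being trivial. The denominator in the theorem cannot be replaced by its $p^{\text{th}}$ power for any $p>1$, since taking $\ell=3$ and $k\to\infty$ would then give $\frac34\leq(\frac34)^p$.

\section{Arbitrary Roots}\label{SecRoots}

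We now allow the root to have any size. Moving one element of the root between its two neighbors changes two gap sizes and preserves their sum. This produces the sequences $(a(i,N-i,\bh))_{i=0}^N$, where $\bh$ is a fixed, possibly empty, tuple of nonnegative integers. These are the sequences studied by Singhal.

Let $R(z)=\sum_{p\geq0}R_pz^p$, where $R_p=a(p,\bh)/p!$. By \eqref{EqF}, we have
\[F(x,y,x_3,\ldots,x_m)=F(x,y)\,F(x+y,x_3,\ldots,x_m).\]
It follows that $\sum_{i,j}a(i,j,\bh)\frac{x^iy^j}{i!\,j!}=F(x,y)R(x+y)$. By Proposition~\ref{PropGamma}, the numbers $u_i=a(i,N-i,\bh)$ satisfy \eqref{EqGammaDef} with
\begin{equation}\label{EqGammaR}
\gamma_r=C_{r+1}\,[z^N]\,E_r(z^2)R(z)\geq0.
\end{equation}
This already recovers Singhal's unimodality theorem, which we use in the form
\begin{equation}\label{EqBalance}
a(\bg)\leq a(\bg-\be_i+\be_j)\qquad\text{whenever }g_i>g_j.
\end{equation}

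To verify \eqref{EqCrit}, we need two estimates. The first handles the case in which the two varying gaps contain most of the points, and the second handles the opposite case.

\begin{lemma}\label{LemSink}
If $p\geq|\bh|$, then $a(p+2,\bh)\leq2(p+1)^2a(p,\bh)$.
\end{lemma}

\begin{proof}
Let $\bg=(p+2,\bh)$. Each good heap counted by $a(\bg)$ has a sink. Deleting a sink leaves a good heap, and the deleted block and the smaller heap determine the original heap. If the deleted block has its elements in gaps $i$ and $j$ (possibly equal), then there are $a(\bg-\be_i-\be_j)$ possibilities for the smaller heap.

We can pass from $\bg-\be_i-\be_j$ to $(p,\bh)$ by moving at most two units out of the first coordinate, one at a time. Each unit moves from a coordinate that is greater than $p$ to one that is less than $p$. Thus, $a(\bg-\be_i-\be_j)\leq a(p,\bh)$ by \eqref{EqBalance}. The number of choices for the deleted block is at most $\binom{|\bg|}2\leq\binom{2p+2}2\leq2(p+1)^2$.
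\end{proof}

Let $U(x)=T(x)/x-1=\sum_{l\geq2}\tau_lx^{2l-2}$.

\begin{lemma}\label{LemEuler}
For every $\bg\in\mathbb Z_{\geq0}^m$ and $j\in[m]$, we have
\[(|\bg|-g_j)\,[\bx^\bg]\,U(x_j)F(\bx)\leq\frac{g_j}2\,[\bx^\bg]\,F(\bx).\]
\end{lemma}

\begin{proof}
With $z=x+y$, we claim that
\begin{equation}\label{EqUT}
U(x)\,y\,T(z)\preceq\tfrac12x\big(T(z)-T(x)\big)
\end{equation}
as series in $x$ and $y$. Both sides have only terms of even degree. Their components of degree $2k$ are
\[y\sum_{l=2}^k\tau_l\tau_{k+1-l}\,x^{2l-2}z^{2k+1-2l}\qquad\text{and}\qquad\frac{\tau_k}2\,y\sum_{q=1}^{2k-1}x^qz^{2k-1-q}.\]
Since $x\preceq z$, the polynomial $x^{2l-2}z^{2k+1-2l}$ is coefficientwise at most the average of the polynomials $x^qz^{2k-1-q}$ with $q=2l-3$ and $q=2l-2$. These pairs of indices are disjoint for different $l$, so \eqref{EqUT} follows from \eqref{EqTau}.

Now put $x=x_j$ and $y=\sum_{i\neq j}x_i$. Differentiating \eqref{EqF} gives $\partial_iF=(T(z)-T(x_i))F$. The series $F$, $T$, and $U$ have nonnegative coefficients, so
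\[U(x_j)\sum_{i\neq j}x_i\partial_iF\preceq U(x_j)\,y\,T(z)F\preceq\tfrac12x_j\big(T(z)-T(x_j)\big)F=\tfrac12x_j\partial_jF.\]
Multiplication by $U(x_j)$ commutes with $\sum_{i\neq j}x_i\partial_i$. Extracting the coefficient of $\bx^\bg$ completes the proof.
\end{proof}

\begin{theorem}\label{ThmRoots}
For every $N\geq0$ and every tuple $\bh$ of nonnegative integers, the sequence $(a(i,N-i,\bh))_{i=0}^N$ is log-concave and has no internal zeros.
\end{theorem}

\begin{proof}
Unimodality rules out internal zeros. We may assume $N\geq2$; let $p=N-2$. By Lemma~\ref{LemDecay}, the numbers in \eqref{EqGammaR} satisfy the hypotheses of Lemma~\ref{LemCrit}. By \eqref{EqFirst}, we have
\[\gamma_0=R_N,\qquad\gamma_1=R_p+[z^p]\,U(z)R(z),\qquad\gamma_2=\tfrac52(\gamma_1-R_p).\]
It therefore suffices to prove that
\begin{equation}\label{EqGoal}
(N-1)\gamma_1^2\geq NR_N(3\gamma_1-5R_p).
\end{equation}

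Suppose first that $p<|\bh|$. Lemma~\ref{LemEuler}, applied with $\bg=(p,\bh)$ and $j=1$, gives $|\bh|(\gamma_1-R_p)\leq\frac p2R_p$. Hence, $\gamma_1\leq\frac32R_p$, and the right side of \eqref{EqGoal} is nonpositive.

Suppose next that $p\geq|\bh|$. Lemma~\ref{LemSink} says that $NR_N\leq2(N-1)R_p$. We may assume $3\gamma_1>5R_p$, and then
\[NR_N(3\gamma_1-5R_p)\leq(N-1)(6\gamma_1R_p-10R_p^2)\leq(N-1)\gamma_1^2.\]
The last step holds because $\gamma_1^2-6\gamma_1R_p+10R_p^2=(\gamma_1-3R_p)^2+R_p^2$.
\end{proof}

\section{Asymptotics and Lorentzian Polynomials}\label{SecAsymp}

Let $\lambda=\lambda_1\approx1.916$ be the smallest positive zero of $M$. Write $W(z)=1/M(z)=\sum_{n\geq0}b_nz^n/n!$ and $\beta_n=b_n\lambda^n/n!$. By \eqref{EqProd},
\[\sum_{k\geq0}\beta_{2k}w^k=\frac1{1-w}\prod_{j\geq2}\left(1-\frac{\lambda^2w}{\lambda_j^2}\right)^{-1},\]
so the numbers $\beta_{2k}$ increase from $1$ to a finite limit.

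Let $\bg\in\mathbb Z_{\geq0}^m$ be such that $N=|\bg|$ is positive and even, and put $\bt=\bg/N$. For a power series $\Psi=\sum_\bp\Psi_\bp\bx^\bp$ and $\nu\in\{0,1,2\}$, define
\[\langle\Psi\rangle_\nu=\left(\frac\lambda N\right)^\nu\frac{\bg!}{b_N}\,[\bx^\bg]\,\Psi(\bx)\,W^{(\nu)}(x_1+\cdots+x_m).\]
For $I\subseteq[m]$, let $\bx^I=\prod_{i\in I}x_i$.

\begin{lemma}\label{LemAsymp}
Suppose $|I|\leq2$ and $|I|\equiv\nu\pmod2$. If the coefficients of $\Psi$ are bounded in absolute value by those of $\bx^I\exp(x_1^2+\cdots+x_m^2)$, then
\[\langle\Psi\rangle_\nu=\Psi(\lambda\bt)+o(1)\,\bt^I\qquad\text{and}\qquad\langle\Psi\rangle_\nu=O(1)\,\bt^I\]
as $N\to\infty$, uniformly in $m$, $\bg$, $I$, and $\Psi$.
\end{lemma}

\begin{proof}
Put $(\bg)_\bp=\prod_i(g_i)_{p_i}$. Only degrees of the form $q=|I|+2r$ occur in $\Psi$. Expanding the definition gives
\[\langle\Psi\rangle_\nu=\sum_{q\leq N}\kappa_q\sum_{|\bp|=q}\Psi_\bp\frac{(\bg)_\bp}{N^q},\qquad\text{where}\quad\kappa_q=\lambda^q\,\frac{\beta_{N+\nu-q}}{\beta_N}\cdot\frac{N^q}{(N)_q}\cdot\frac{(N+\nu-q)_\nu}{N^\nu}.\]
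For each fixed $q$ of this form, $\kappa_q\to\lambda^q$. Moreover, $\kappa_q=O((3\lambda)^q)$ because $(N)_q\geq(N!)^{q/N}\geq(N/3)^q$. We also have $0\leq(\bg)_\bp/N^q\leq\bt^\bp$ and $\sum_{|\bp|=q}|\Psi_\bp|\bt^\bp\leq\bt^I/r!$. The terms of degree $q$ in both $\langle\Psi\rangle_\nu$ and $\Psi(\lambda\bt)$ therefore contribute $O((3\lambda)^q/r!)\,\bt^I$. This bound is summable over $r$, which proves the second estimate. It also reduces the first estimate to showing that
\begin{equation}\label{EqFixed}
\sum_{|\bp|=q}|\Psi_\bp|\left(\bt^\bp-\frac{(\bg)_\bp}{N^q}\right)\leq\frac{q^2}N\,\bt^I.
\end{equation}

The difference $\bg^\bp-(\bg)_\bp$ counts tuples of maps $[p_i]\to[g_i]$ that are not all injective. A union bound gives
\[\bt^\bp-\frac{(\bg)_\bp}{N^q}\leq\frac{q^2}N\sum_{i:\,p_i\geq2}\bt^{\bp-\be_i}.\]
If $\Psi_\bp\neq0$, then $I$ is the set of positions of the odd entries of $\bp$. So each monomial $\bt^{\bp-\be_i}$ above is $\bt^I$ times a monomial whose only odd exponent is in position $i$, and that monomial determines the pair $(\bp,i)$. The sum of all monomials of a given degree in $t_1,\ldots,t_m$ is at most $1$, since $\sum_it_i=1$. As $|\Psi_\bp|\leq1$, we obtain \eqref{EqFixed}.
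\end{proof}

Let $\Pi(\bx)=M(x_1)\cdots M(x_m)$, so that $\langle\Pi\rangle_0=a(\bg)/b_N$. The coefficients of $x^{2r}$ in $M$, $M'/x$, and $M''$ have absolute values
\[\frac1{r!\,(r+1)!},\qquad\frac2{r!\,(r+2)!},\qquad\frac{2(2r+1)}{r!\,(r+2)!},\]
all of which are at most $1/r!$. Lemma~\ref{LemAsymp} thus applies to $\Pi$ and $\partial_i^2\Pi$ with $I=\emptyset$, to $\partial_i\Pi$ with $I=\{i\}$, and to $\partial_i\partial_j\Pi$ with $I=\{i,j\}$ when $i\neq j$.

\begin{corollary}
Let $\psi(t)=M(\lambda t)M(\lambda(1-t))$. As $k\to\infty$, we have
\[2k\,\frac{A_{k+1}(\ell)}{A_{k+1}}=\frac{\psi\big(\frac{\ell-1}{2k}\big)}{\int_0^1\psi(t)\,dt}+o(1)\]
uniformly for $1\leq\ell\leq2k+1$.
\end{corollary}

\begin{proof}
Lemma~\ref{LemAsymp} with $m=2$ gives $A_{k+1}(\ell)/b_{2k}=\psi(\frac{\ell-1}{2k})+o(1)$. Summing over $\ell$ shows that $A_{k+1}/(2k\,b_{2k})$ tends to $\int_0^1\psi(t)\,dt>0$.
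\end{proof}

A homogeneous polynomial of degree $d\geq 2$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and the Hessian of each of its partial derivatives of order $d-2$ has at most one positive eigenvalue \cite[Theorem 2.25]{BH}. About M-convexity, we need only the fact that the lattice points of a box with a fixed coordinate sum form an M-convex set. Let
\[F_{2k}(x_1,\ldots,x_m)=\sum_{|\bg|=2k}a(\bg)\frac{\bx^\bg}{\bg!}.\]
The relevant Hessians are the matrices $H(\bg)=(a(\bg+\be_i+\be_j))_{i,j\in[m]}$ with $|\bg|=2k-2$. Theorem~\ref{ThmRoots} shows that their $2\times2$ principal minors are nonpositive for every $k$. For large $k$, we can treat the entire matrix.

\begin{theorem}\label{ThmLor}
There is an absolute constant $k_0$ such that $F_{2k}(x_1,\ldots,x_m)$ is Lorentzian for all $k\geq k_0$ and all $m\geq2$.
\end{theorem}

\begin{proof}
Merging gaps can only make it harder for a heap to be good. If $N=|\bg|$ is positive and even, then \eqref{EqExplicit} therefore gives
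\begin{equation}\label{EqLower}
a(\bg)\geq a(g_1,N-g_1)\geq\tau_{N/2}\,(N-2)!\,g_1(N-g_1).
\end{equation}
Also, $a(\bg)=0$ if $g_1=N$. By symmetry, the support of $F_{2k}$ consists of the tuples with sum $2k$ whose entries are all less than $2k$. This set is M-convex.

Suppose the theorem is false. Then there is a sequence of tuples $\bg$, of possibly varying lengths, such that $N=|\bg|\to\infty$ through even values and each $H(\bg)$ has at least two positive eigenvalues. We may assume that $g_1$ is the largest entry of $\bg$ and that $t_1=g_1/N$ converges. We will reach a contradiction by finding, for large $N$, a subspace of codimension at most $1$ on which $H(\bg)$ is negative semidefinite.

For $\bv\in\mathbb R^m$, let $\partial_\bv=\sum_iv_i\partial_i$ and $\sigma=\frac N\lambda\sum_iv_i$. Applying $\partial_\bv^2$ to $F=\Pi\cdot W(x_1+\cdots+x_m)$ yields
\[Q(\bv):=\frac{\bv^{\mathsf T}H(\bg)\bv}{b_N}=\sigma^2\langle\Pi\rangle_2+2\sigma\langle\partial_\bv\Pi\rangle_1+\langle\partial_\bv^2\Pi\rangle_0.\]

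Assume first that $\lim t_1<1$. The numbers $\lambda t_i$ then eventually lie in a fixed compact subinterval of $[0,\lambda)$. Hence, $T(\lambda t_i)$ and $-\log M(\lambda t_i)$ are both $O(t_i)$. In particular, $\Pi(\lambda\bt)$ is bounded below by a positive constant. Consider the subspace defined by $\sigma=\sum_iv_iT(\lambda t_i)$. Since $\sum_it_i|v_i|\leq\|\bv\|$, we have $\sigma=O(\|\bv\|)$ on this subspace, and Lemma~\ref{LemAsymp} gives
\[Q(\bv)=\Pi(\lambda\bt)\left[\Big(\sigma-\sum_iv_iT(\lambda t_i)\Big)^2-\sum_iv_i^2\,T'(\lambda t_i)\right]+o(1)\|\bv\|^2.\]
The first square vanishes, and $T'\geq1$ on $[0,\lambda)$. Thus, $Q$ is negative definite on the subspace when $N$ is large.

Now assume that $\theta=1-t_1$ tends to $0$. Consider the subspace defined by $\sigma=2v_1/\lambda$, and substitute this expression for $\sigma$ in $Q$. We estimate the coefficients of the resulting quadratic form. We have $\prod_{j\geq2}M(\lambda t_j)\to1$ and $M(\lambda)=0$. By Lemma~\ref{LemAsymp} and \eqref{EqBasic}, the coefficient of $v_1^2$ tends to
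\[\frac4\lambda M'(\lambda)+M''(\lambda)=\frac{M'(\lambda)}\lambda<0.\]
For distinct $i,j\geq2$, the same lemma shows that the coefficients of $v_1v_j$ and $v_iv_j$ are $O(t_j)$ and $O(t_it_j)$, respectively.

It remains to estimate the coefficient $\langle\partial_j^2\Pi\rangle_0$ of $v_j^2$ for $j\geq2$. By \eqref{EqBasic}, we have $\partial_j^2\Pi=(3U(x_j)-1)\Pi$. Once $\theta\leq\frac14$, Lemma~\ref{LemEuler} gives $\langle U(x_j)\Pi\rangle_0\leq\frac16\langle\Pi\rangle_0$. Using \eqref{EqLower} and the bound $\tau_{N/2}\geq2\lambda^{-N}$, we find that
\[\langle\partial_j^2\Pi\rangle_0\leq-\frac{a(\bg)}{2b_N}\leq-\frac{\theta(1-\theta)}{\beta_N}.\]
Let $\bv'=(v_2,\ldots,v_m)$, and note that $\sum_{j\geq2}t_j|v_j|\leq\theta\|\bv'\|$. Our estimates provide constants $c,K>0$ such that, for large $N$,
\[Q(\bv)\leq-cv_1^2+K\theta|v_1|\,\|\bv'\|+(K\theta^2-c\theta)\|\bv'\|^2\leq\theta\left(\frac{K^2\theta}{4c}+K\theta-c\right)\|\bv'\|^2\]
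on the subspace. Since $\theta\to0$, the right side is eventually nonpositive. This is the desired contradiction.
\end{proof}

\section{Future Work}\label{SecFuture}

Theorems~\ref{ThmMain} and~\ref{ThmRoots} hold in every degree, but we have proved Theorem~\ref{ThmLor} only in large degree and have not computed a value of $k_0$. We expect that the restriction can be removed.

\begin{conjecture}
The polynomial $F_{2k}(x_1,\ldots,x_m)$ is Lorentzian for all $k\geq1$ and $m\geq2$.
\end{conjecture}

Theorem~\ref{ThmGF} allows blocks of all sizes, whereas our inequalities rely on the Bessel function that is particular to matchings. One could ask whether the coefficient of each monomial in $\omega_1,\omega_2,\ldots$ in $a_\omega(i,N-i,\bh)$ is log-concave in $i$. A positive answer would extend Theorem~\ref{ThmRoots} to all valid hook configurations.

It would also be interesting to have an injective proof of Theorem~\ref{ThmMain}. A first step might be to interpret the expansion \eqref{EqExplicit} directly in terms of uniquely sorted permutations.

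\end{document}
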